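\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ap}[1]{\langle#1\rangle}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Exp}{Exp}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\ird{\int_{\R^d}}
\def\Id{\mathrm{Id}}
\def\e{\varepsilon}
\def\f{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the uniform spectral gap\\ for a nonlocal Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cañizo and Tassi proved that a nonlocal approximation of the
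  Fokker-Planck equation relaxes to equilibrium in weighted $L^1$ norms
  at an exponential rate which is uniform in the local limit. Their
  argument combines Harris's theorem with a Berry-Esseen theorem for
  densities. We give an elementary proof which needs neither: a change
  in the starting point of the underlying jump process can be
  compensated by moving its jump times, and the cost of doing so is
  found by computing two variances. No regularity of the kernel is used,
  so the theorem extends to singular kernels, with explicit constants
  that depend only on moments.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the large-time behavior of the equation
\begin{equation}
  \label{NLFP} \tag{NLFP}
  \partial_t u = \frac{1}{\e^2} \big( J_\e*u-u \big) + \div(xu) =: L_\e u,
  \qquad t \ge 0,\ x \in \R^d,
\end{equation}
where $\e \in (0,1]$. The kernel $J$ is the law of a random vector $Z$
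in $\R^d$ with
\begin{equation}
  \label{eq:J}
  \E Z = 0, \qquad \E \big[ZZ^{\top}\big] = 2\,\Id,
\end{equation}
and $J_\e$ is the law of $\e Z$. When $J$ is a function, this means
$J_\e(x) = \e^{-d}J(x/\e)$. The formal limit as $\e \to 0$ is the
Fokker-Planck equation
\begin{equation}
  \label{FP} \tag{FP}
  \partial_t v = \Delta v + \div(xv) =: L_0 v.
\end{equation}
The main theorem of Cañizo and Tassi \cite{CT} says that solutions of
\eqref{NLFP} approach equilibrium exponentially fast, with constants
that do not depend on $\e$. Our purpose is to give a short and
self-contained proof of it.

\paragraph{Summary of main results}

We write $\norm{\cdot}$ for the total variation norm, normalized so that
it is the $L^1$ norm on functions. For a weight $V \ge 1$ we set
$\norm{f}_V := \int V |f|$, and $L^1(V)$ is the corresponding space of
functions. The weight $(1+|x|)^k$, which is equivalent to $1+|x|^k$,
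defines $L^1_k$, and the weight $e^{a|x|}$ defines $L^1_{\exp,a}$. A
\emph{probability equilibrium} is a probability density $F$ with
$L_\e F = 0$ in the sense of distributions. Mild solutions are recalled
in Section \ref{sec:representation}.

\begin{theorem}
  \label{thm:main}
  Let $J$ be a probability measure satisfying \eqref{eq:J}, and suppose
  that either
  \begin{enumerate}[(i)]
  \item $V(x) = (1+|x|)^k$, where $k>0$ and $\E|Z|^k<\infty$, or
  \item $V(x) = e^{a|x|}$, where $a>0$ and $\E\big[|Z|^2e^{a|Z|}\big]<\infty$.
  \end{enumerate}
  For each $\e \in (0,1]$, equation \eqref{NLFP} has exactly one
  probability equilibrium $F_\e$, and $F_\e \in L^1(V)$. There are
  explicit constants $C \ge 1$ and $\gamma>0$, independent of $\e$, such
  that the mild solution starting from any probability density
  $u_0 \in L^1(V)$ satisfies
  \begin{equation}
    \label{eq:main}
    \norm{u(t)-F_\e}_V \le C e^{-\gamma t}\norm{u_0-F_\e}_V
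    \qquad \text{for all } t \ge 0.
  \end{equation}
  Moreover, if $\E e^{a'|Z|}<\infty$ for some $a'>0$, then
  $F_\e \in L^1_{\exp,b}$ for all $0<b<a'/\e$.
\end{theorem}

\begin{remark}
  This contains \cite[Theorem 1.1]{CT}: if $J \in L^1_{k'}$ then (i)
  applies for all $0<k\le k'$, and if $J \in L^1_{\exp,a'}$ then (ii)
  applies for all $0<a<a'$. Two hypotheses of \cite{CT} have been
  dropped, namely that $J \in L^p$ for some $p>1$ and that $J$ has a
  moment of order larger than $2$. In particular we may take $d=1$ and
  $J = \frac12(\delta_{-\sqrt2}+\delta_{\sqrt2})$, for which the
  nonlocal term is a centered second difference. The introduction of
  \cite{CT} points out that the proof there does not cover kernels of
  this type.
\end{remark}

The second result of \cite{CT}, Theorem 1.3 there, follows quickly. We
state it under slightly weaker hypotheses.

\begin{theorem}[Nonlocal-to-local approximation]
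  \label{thm:local}
  Let $k \ge 0$. Assume \eqref{eq:J}, $\E|Z|^{k+5}<\infty$, and
  $\E Z^\alpha = 0$ for all multi-indices with $|\alpha|=3$. Let
  $u_0 \in L^1_k$ be a probability density whose derivatives of order
  four are in $L^1_k$. Then the solutions $u$ of \eqref{NLFP} and $v$ of
  \eqref{FP} starting from $u_0$ satisfy
  \[
    \norm{u(t)-v(t)}_{L^1_k} \le C\e^2,
  \]
  with $C$ independent of $t \ge 0$ and $\e \in (0,1]$.
\end{theorem}

\paragraph{Strategy of the proof}

A particle which starts at $x$ and follows the dynamics of \eqref{NLFP}
is found at time $t$ at
\[
  e^{-t}\Big(x + \e\sum_{i=1}^N r_i Z_i\Big),
\]
where the $\e Z_i$ are its jumps and the $\log r_i$ are the times at
which they occur. The sum is linear in $(r_1,\dots,r_N)$, so $x$ can be
absorbed by translating this vector. The number of jumps is of order
$t/\e^2$ and their size is of order $\e$. The shortest translation that
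works therefore has length of order $|x|/\sqrt t$, whatever the value of
$\e$. For independent variables with a smooth density, the cost of a
translation in total variation is controlled by its Euclidean length,
however many variables there are. This leads to Lemma \ref{lem:shift}.
Together with a moment bound, it shows that the norm of a solution of
mass zero is halved after a time independent of $\e$.

The pointwise lower bound on solutions, which takes up most of the proof
in \cite{CT}, is never needed. We also use no Fourier analysis and no
ergodic theorem, and all $\e \in (0,1]$ are treated at once.

\paragraph{Previous literature and related results}

A spectral gap for \eqref{NLFP} which is uniform in the local limit was
obtained by Mischler and Tristani \cite{MT} by semigroup methods, for
symmetric and more regular kernels. The combination of Wild sums and
Berry-Esseen estimates in \cite{CT} has since been used for heavy-tailed
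kernels \cite{Tassi} and for kinetic equations \cite{CMT}. From
\cite{CT} we keep the Wild sum and the Taylor expansion behind the
Lyapunov condition, and we prove again what we need of both.

For fixed $\e$, equation \eqref{NLFP} describes an Ornstein-Uhlenbeck
process with jumps. The closest antecedents of Lemma \ref{lem:shift} are
the bounds of order $(1+|x-y|)/\sqrt t$ on the distance between the laws
of such a process started at $x$ and at $y$, due to F.-Y.~Wang
\cite{FYWang} and to Schilling and J.~Wang \cite{SW}. Exponential
ergodicity by coupling is proved in \cite{JWang}. These bounds come from
changing the sizes of the jumps, so the jump measure has to overlap with
its small translates. The device of discarding part of the jumps is also
found there.

The idea of changing the jump \emph{times} goes back to Carlen and
Pardoux \cite{CP}. The regularizing effect of a drift on a jump process
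was studied by Nourdin and Simon \cite{NS}, and Kulik \cite{Kulik} used
transformations of time to prove a local Doeblin condition and
exponential ergodicity for a fixed, possibly singular, jump measure. Our
Lemma \ref{lem:shift} is an elementary and quantitative form of this
idea, with the matrix $\Gamma$ in the role of the Malliavin covariance.
What we add is the observation that, in this form, it is uniform under
the diffusive scaling. Our last step is a particularly easy case of the
usual combination of confinement and local contraction (compare
\cite{HM}). No result of the works just mentioned is used in the proofs.

\paragraph{Structure of the paper}

Section \ref{sec:representation} gives a formula for the solution.
Theorem \ref{thm:main} is proved in Section \ref{sec:asymptotic}, and
Theorem \ref{thm:local} in Section \ref{sec:local}.

\section{Well-posedness and representation of the solution}
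\label{sec:representation}

Let $\Lambda_t f(x) := e^{dt}f(e^tx)$ be the push-forward of $f$ by
$x \mapsto e^{-t}x$. It is an isometry of $L^1$. As in \cite{CT}, a
\emph{mild solution} of \eqref{NLFP} is a function
$u \in \mathcal{C}([0,\infty),L^1)$ such that
\begin{equation}
  \label{eq:mild}
  u(t) = e^{-t/\e^2}\Lambda_t u_0
  + \frac{1}{\e^2}\int_0^t e^{-(t-s)/\e^2}\Lambda_{t-s}\big[J_\e*u(s)\big]\d s.
\end{equation}
Mild solutions in the weighted spaces are a special case.

For a finite positive measure $\nu$, the \emph{compound Poisson law}
\[
  \Exp(\nu) := e^{-\norm{\nu}}\sum_{n \ge 0}\frac{\nu^{*n}}{n!}
\]
is the law of a sum of $N$ independent vectors with law
$\nu/\norm{\nu}$, where $N$ is an independent Poisson variable of mean
$\norm{\nu}$. Multiplying the series gives
$\Exp(\nu+\nu') = \Exp(\nu)*\Exp(\nu')$.

\begin{lemma}[Wild sum]
  \label{lem:wild}
  For $u_0 \in L^1$, the unique mild solution of \eqref{NLFP} is
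  \begin{equation}
    \label{eq:wild}
    S_tu_0 := \Lambda_t(m_t*u_0),
    \qquad m_t := \Exp(\nu_t),
    \qquad \nu_t := \frac{1}{\e^2}\int_0^t J_{\e e^s}\d s.
  \end{equation}
  The operators $S_t$ form a semigroup which preserves mass and
  positivity. A function $F \in L^1$ satisfies $L_\e F = 0$ if and only
  if $S_tF = F$ for all $t \ge 0$.
\end{lemma}

\begin{proof}
  Given $u \in \mathcal{C}([0,\infty),L^1)$, put
  $h(t) := e^{t/\e^2}\Lambda_{-t}u(t)$. Since
  $\Lambda_{-t}(J_\e*f) = J_{\e e^t}*\Lambda_{-t}f$, this change of
  variables turns \eqref{eq:mild} into the integral form of
  \begin{equation}
    \label{eq:ode}
    h'(t) = \e^{-2}J_{\e e^t}*h(t), \qquad h(0) = u_0.
  \end{equation}
  This is a linear differential equation in $L^1$ whose coefficients are
  bounded, strongly continuous in $t$, and commute with each other. Its
  unique solution is $h(t) = \sum_{n} \nu_t^{*n}*u_0/n!$, which gives
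  \eqref{eq:wild} because $\norm{\nu_t} = t/\e^2$. The semigroup
  property follows from uniqueness.

  The same change of variables turns the distributional form of
  \eqref{NLFP} into that of \eqref{eq:ode}, which is equivalent to the
  integral form because the right-hand side is continuous in $L^1$.
  Taking $u(t) \equiv F$ gives the last assertion.
\end{proof}

\section{Asymptotic behavior}
\label{sec:asymptotic}

Throughout this section $J$ and $V$ are as in Theorem \ref{thm:main}.
Set $\kappa := \min\{k,1\}$ in case (i) and $\kappa := \min\{a,1\}$ in
case (ii). For $x,y \in \R^d$ and $\theta \in [0,1]$ we have
\begin{equation}
  \label{eq:V}
  V(x+y) \le V(x)V(y), \qquad
  |x|^\kappa \le V(x), \qquad
  V(\theta x) \le 1+\theta^\kappa V(x).
\end{equation}
The last inequality follows from the convexity of $V$, except when
$k<1$, where it follows from $(1+r)^k \le 1+r^k$.

\subsection{Lyapunov condition}

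Define the following constants, which are finite and independent of $\e$:
\begin{align*}
  c &:= \tfrac12 k(k+1)\,\E\big[|Z|^2(1+|Z|)^{(k-2)_+}\big],
  & M &:= 2^{k/2}e^{c/2} && \text{in case (i)},\\
  c &:= \tfrac12 a(a+1)\,\E\big[|Z|^2e^{a|Z|}\big],
  & M &:= e^{a}e^{c/2} && \text{in case (ii)}.
\end{align*}

\begin{lemma}
  \label{lem:lyapunov}
  For all $f \in L^1(V)$ and $t \ge 0$,
  \begin{equation}
    \label{eq:lyapunov}
    \norm{S_tf}_V \le M\norm{f}_V
    \qquad\text{and}\qquad
    \norm{S_tf}_V \le M\norm{f} + Me^{-\kappa t}\norm{f}_V.
  \end{equation}
\end{lemma}

\begin{proof}
  Write $\ap{x} := (1+|x|^2)^{1/2}$. Let $U(x) := 2^{k/2}\ap{x}^k$ in
  case (i) and $U(x) := e^{a\ap{x}}$ in case (ii), so that $U$ is smooth
  and $V \le U$. As a quadratic form, the Hessian of $U$ is at most
  $k(k+1)\ap{x}^{-2}U(x)\,\Id$ in case (i) and $a(a+1)U(x)\,\Id$ in case
  (ii). Since $\ap{x+y} \le \ap{x}+|y| \le \ap{x}(1+|y|)$ and $\E Z=0$,
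  Taylor's formula gives
  \begin{equation}
    \label{eq:onejump}
    \E\, U(x+\eta Z) \le (1+c\eta^2)\,U(x)
    \qquad \text{for } x \in \R^d,\ 0 \le \eta \le \e.
  \end{equation}
  Let $t>0$. By \eqref{eq:wild}, $S_tf = \mu_t*\Lambda_tf$, where
  $\mu_t$ is the law of $\sum_{i=1}^N \e e^{-s_i}Z_i$. Here $N$ is
  Poisson of mean $t/\e^2$, the $s_i$ are uniform on $[0,t]$, the $Z_i$
  have law $J$, and all are independent. We apply \eqref{eq:onejump} to
  one summand at a time and use $\E e^{-2s_i} \le 1/(2t)$ to get
  \[
    \norm{\mu_t}_V \le \norm{\mu_t}_U
    \le U(0)\,\E\Big[\Big(1+\frac{c\e^2}{2t}\Big)^{N}\Big]
    = U(0)e^{c/2} = M.
  \]
  As $V$ is submultiplicative,
  $\norm{S_tf}_V \le M\int V(e^{-t}x)|f(x)|\d x$. It remains to bound
  $V(e^{-t}x)$ by $V(x)$ or by $1+e^{-\kappa t}V(x)$.
\end{proof}

\subsection{Moving the jump times}

Fix $R>0$ such that
\begin{equation}
  \label{eq:R}
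  \E\big[|Z|^2\mathbf{1}_{|Z|>R}\big] \le 1.
\end{equation}

\begin{lemma}
  \label{lem:shift}
  For all $x \in \R^d$ and $t \ge 2\pi$,
  \[
    \norm{\delta_x*m_t-m_t} \le \frac{3|x|}{\sqrt t}+\frac{32\,dR^2\e^2}{t}.
  \]
\end{lemma}

\begin{proof}
  We first discard some jumps, so that the times of the remaining ones
  have a smooth density. Let
  \[
    \nu' := \frac{1}{\e^2}\int_0^t \sin^2\Big(\frac{\pi s}{t}\Big)J_{\e e^s}\d s \le \nu_t.
  \]
  We have $m_t = \Exp(\nu')*\Exp(\nu_t-\nu')$, and convolution with a
  probability measure does not increase $\norm{\cdot}$. It is therefore
  enough to prove the estimate for $\Exp(\nu')$. This is the law of
  \[
    Ar := \e\sum_{i=1}^N r_iZ_i, \qquad r = (r_1,\dots,r_N),
  \]
  where all variables are independent, $N$ is Poisson of mean
  $t/(2\e^2)$, the $Z_i$ have law $J$, and the $r_i$ have the
  $\mathcal{C}^1$ density
  \[
    \f(\rho) := \frac{2}{t\rho}\sin^2\Big(\frac{\pi\log\rho}{t}\Big)
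    \mathbf{1}_{[1,e^t]}(\rho).
  \]
  Thus $A$ is the $d\times N$ matrix with columns $\e Z_i$. Put
  $\Gamma := AA^\top = \e^2\sum_{i=1}^N Z_iZ_i^\top$.

  \medskip\noindent
  \emph{Step 1: the cost of translating $r$.} Let $\psi := \f'/\f$ on
  $(1,e^t)$. Then $\E\psi(r_1) = \int\f' = 0$. Using $r_1 \ge 1$ and
  substituting $\rho = e^s$,
  \[
    \E\big[\psi(r_1)^2\big] \le \E\big[r_1^2\psi(r_1)^2\big]
    = \frac2t\int_0^t\Big(\frac{2\pi}{t}\cos\frac{\pi s}{t}-\sin\frac{\pi s}{t}\Big)^2\d s
    = \frac{4\pi^2}{t^2}+1 \le 2.
  \]
  By the Cauchy-Schwarz inequality and independence, for every $n$ and
  every $y \in \R^n$,
  \begin{equation}
    \label{eq:fisher}
    \norm{\f^{\otimes n}(\cdot-y)-\f^{\otimes n}}
    \le \norm{y\cdot\nabla\f^{\otimes n}}
    = \E\Big|\sum_{i=1}^n y_i\psi(r_i)\Big| \le \sqrt2\,|y|.
  \end{equation}

  \medskip\noindent
  \emph{Step 2: the event $\Omega := \{\Gamma \ge \frac t4\Id\}$ is
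    likely.} Let
  $\Gamma_R := \e^2\sum_{i=1}^N Z_iZ_i^\top\mathbf{1}_{|Z_i|\le R}$.
  Then $\Gamma \ge \Gamma_R$, and $\E\Gamma_R \ge \frac t2\Id$ by
  \eqref{eq:J} and \eqref{eq:R}. The variance of a compound Poisson sum
  is $\E N$ times the second moment of one summand. So, in the
  Hilbert-Schmidt norm,
  \[
    \E|\Gamma_R-\E\Gamma_R|^2
    = \frac{t}{2\e^2}\,\e^4\,\E\big[|Z|^4\mathbf{1}_{|Z|\le R}\big]
    \le dR^2\e^2t,
  \]
  where we used $\E|Z|^2 = 2d$. Chebyshev's inequality gives
  \[
    \mathbb{P}(\Omega^c) \le \mathbb{P}\big(|\Gamma_R-\E\Gamma_R|>t/4\big)
    \le 16\,dR^2\e^2/t.
  \]

  \medskip\noindent
  \emph{Step 3: conclusion.} Condition on $N$ and the $Z_i$. This fixes
  $A$, while $r$ has density $\f^{\otimes N}$. On $\Omega$, the vector
  $y := A^\top\Gamma^{-1}x$ satisfies
  \[
    x+Ar = A(r+y), \qquad |y|^2 = x\cdot\Gamma^{-1}x \le 4|x|^2/t.
  \]
  By \eqref{eq:fisher}, the conditional laws of $x+Ar$ and $Ar$ are then
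  at distance at most $\sqrt2\,|y| \le 3|x|/\sqrt t$. On $\Omega^c$ they
  are at distance at most $2$. Averaging over $N$ and the $Z_i$ proves
  the lemma.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $w \in L^1$ have mass zero. Then
  $m_t*w = \int(\delta_x*m_t-m_t)\,w(x)\d x$, so for $t \ge 2\pi$ Lemma
  \ref{lem:shift} gives
  \begin{equation}
    \label{eq:L1decay}
    \norm{S_tw} = \norm{m_t*w}
    \le \ird \min\Big\{2,\ \frac{3|x|}{\sqrt t}+\frac{32\,dR^2}{t}\Big\}|w(x)|\d x.
  \end{equation}
  Since $\min\{1,\rho\} \le \rho^\kappa$ for $\rho \ge 0$, the minimum
  is at most $(3t^{-\kappa/2}+32\,dR^2/t)\,V(x)$ by \eqref{eq:V}. Choose
  \[
    T := \max\big\{(18M)^{2/\kappa},\ 192\,dR^2M\big\}.
  \]
  If $w \in L^1(V)$, Lemma \ref{lem:lyapunov} now yields
  \begin{align*}
    \norm{S_{2T}w}_V
    &\le M\norm{S_Tw}+Me^{-\kappa T}\norm{S_Tw}_V\\
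    &\le \Big(\frac{3M}{T^{\kappa/2}}+\frac{32\,dR^2M}{T}+M^2e^{-\kappa T}\Big)\norm{w}_V
      \le \frac12\norm{w}_V,
  \end{align*}
  because each of the three terms is at most $1/6$ (for the last one,
  use $e^{-\kappa T} \le T^{-\kappa}$). Mass is conserved, so we may
  iterate. Using \eqref{eq:lyapunov} on the remaining time interval, we
  obtain for all $t \ge 0$
  \begin{equation}
    \label{eq:gap}
    \norm{S_tw}_V \le Ce^{-\gamma t}\norm{w}_V,
    \qquad C := 2M, \qquad \gamma := \frac{\log 2}{2T}.
  \end{equation}
  Neither constant depends on $\e$.

  Let $u_0 \in L^1(V)$ be a probability density. Taking
  $w = S_su_0-u_0$ in \eqref{eq:gap} gives
  \[
    \norm{S_{t+s}u_0-S_tu_0}_V \le C(M+1)e^{-\gamma t}\norm{u_0}_V
    \qquad \text{for all } s,t \ge 0.
  \]
  Hence $S_tu_0$ converges in $L^1(V)$ to a probability density $F_\e$.
  The limit is fixed by the semigroup, so it is an equilibrium by Lemma
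  \ref{lem:wild}. If $w$ is the difference of two probability
  equilibria, then $\norm{w} = \norm{S_tw} \to 0$ by \eqref{eq:L1decay}
  and dominated convergence, which proves uniqueness. Estimate
  \eqref{eq:main} is \eqref{eq:gap} with $w = u_0-F_\e$.

  Finally, suppose that $\E e^{a'|Z|}<\infty$ and $0<b<a'/\e$. Since
  only $\eta \le \e$ occurs in \eqref{eq:onejump}, that inequality holds
  for $U = e^{b\ap{x}}$ with the finite constant
  $c = \frac12b(b+1)\,\E[|Z|^2e^{b\e|Z|}]$. For a compactly supported
  probability density $u_0$, the proof of Lemma \ref{lem:lyapunov} then
  shows that $S_tu_0$ stays bounded in $L^1_{\exp,b}$. Fatou's lemma
  gives $F_\e \in L^1_{\exp,b}$.
\end{proof}

\begin{remark}[On the constants]
  The kernel enters \eqref{eq:gap} only through $c$ and $R$. If
  $\E|Z|^{2+s}<\infty$ for some $s>0$, as is assumed in \cite{CT}, then
  \eqref{eq:R} holds with $R = (\E|Z|^{2+s})^{1/s}$. In that case $C$
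  and $\gamma$ are given by closed formulas in $d$, $s$, the parameter
  of the weight, and two moments of $J$. We have not tried to optimize
  them.
\end{remark}

\section{Convergence to the local equation}
\label{sec:local}

In this section $C$ denotes constants independent of $\e$ and of time.

\begin{proof}[Proof of Theorem \ref{thm:local}]
  Let $Bf := (L_\e-L_0)f = \e^{-2}(J_\e*f-f)-\Delta f$. If $f$ is smooth
  with bounded derivatives, Taylor's formula and the moment conditions
  give
  \[
    Bf(x) = \frac{\e^2}{6}\,\E\int_0^1(1-\theta)^3
    \big((Z\cdot\nabla)^4f\big)(x-\theta\e Z)\d\theta.
  \]
  The weights are submultiplicative and $\E|Z|^{k+5}<\infty$, so
  \begin{equation}
    \label{eq:consistency}
    \norm{Bf}_{L^1_\ell} \le C\e^2\norm{D^4f}_{L^1_\ell}
    \qquad \text{for } 0 \le \ell \le k+1.
  \end{equation}
  The solution of \eqref{FP} is $v(s) = G_s*\Lambda_su_0$, where $G_s$
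  is the centered Gaussian density with covariance $(1-e^{-2s})\Id$.
  Thus $D^4v(s) = e^{4s}G_s*\Lambda_sD^4u_0$ is continuous from
  $[0,\infty)$ to $L^1$, and by \eqref{eq:consistency} $Bv(s)$ extends
  to a continuous function from $[0,\infty)$ to $L^1$. We have
  $\partial_t(u-v) = L_\e(u-v)+Bv$, so variation of constants in
  \eqref{eq:ode} gives
  \begin{equation}
    \label{eq:duhamel}
    u(t)-v(t) = \int_0^t S_{t-s}Bv(s)\d s.
  \end{equation}

  For $s \le 1$ we have $\norm{D^4v(s)}_{L^1_k} \le C$. The semigroup is
  bounded on $L^1_k$ uniformly in $\e$, by Lemma \ref{lem:lyapunov} if
  $k>0$ and by \eqref{eq:wild} if $k=0$. So the integrand has norm at
  most $C\e^2$ in $L^1_k$.

  For $s \ge 1$ we write $Bv(s) = (BG_s)*\Lambda_su_0$, and
  \eqref{eq:wild} shows that
  \[
    S_{t-s}Bv(s) = (S_{t-s}BG_s)*\Lambda_tu_0.
  \]
  The function $BG_s$ has mass zero, and
  $\norm{BG_s}_{L^1_{k+1}} \le C\e^2$ by \eqref{eq:consistency}.
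  Applying \eqref{eq:gap} in $L^1_{k+1}$, we find
  \[
    \norm{S_{t-s}Bv(s)}_{L^1_k}
    \le \norm{S_{t-s}BG_s}_{L^1_{k+1}}\norm{u_0}_{L^1_k}
    \le C\e^2e^{-\gamma(t-s)}.
  \]
  Inserting both bounds in \eqref{eq:duhamel} completes the proof.
\end{proof}

\end{document}
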